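\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{prp}{Proposition}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{rmks}{\begin{trivlist}\item[]{\bf Remarks:} }{\end{trivlist}}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pdeg}{pardeg}
\newcommand{\C}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}

\title{Nonabelianization by leading coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A Higgs bundle $(V,\Phi)$ on a compact Riemann surface $\Sigma$ whose characteristic polynomial defines a smooth curve is the direct image of a line bundle on that curve \cite{Hit},\cite{BNR}. For the real groups $SL(m,\HH)$, $SO(2m,\HH)$ and $Sp(m,m)$ the characteristic polynomial is always a square $p(x)^2$. Hitchin and Schaposnik \cite{HS} (see also \cite{LS}) showed that, when $p=0$ is a smooth curve $\pi:S\to\Sigma$, the role of the line bundle is taken by a semi-stable rank $2$ bundle $E$ with determinant $\pi^*K^{n-1}$, where $n=\deg p$. For the last two groups $E$ also carries an involution, and the sign of its action on $\Lambda^2E$ tells the groups apart. The result has since been placed in the wider study of non-reduced spectral curves \cite{Br}, symmetric pairs \cite{HM} and singular Hitchin fibres \cite{Fr}.

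Here we give a simpler proof. If $u,v$ are local sections of $V=\pi_*E$, then $u\wedge v$ is a section of $\pi^*K^{n-1}$, and so is a polynomial in $x$ of degree at most $n-1$. We take the symplectic form of $V$ to be its leading coefficient:
$$u\wedge v=\omega(u,v)\,x^{n-1}+\hbox{lower terms}.$$
This definition makes sense at the branch points of $\pi$ just as it does elsewhere. It is inverted by solving a triangular linear system, which gives both directions of the theorem for $SL(m,\HH)$. The other two groups then follow together from the fact that $x^{2m-1}$ is odd.

The argument of \cite{HS} uses relative duality, the canonical bundle of $S$, the extension of a sum over sheets across the branch points, and the action of the involution on the symplectic form of $T^*\Sigma$. None of these is needed below. We use only linear algebra, the basic properties of direct image under a finite map, and Riemann--Roch for curves. The further results of \cite{HS} on degrees and on the quotient of $S$ are obtained without the holomorphic Lefschetz formula or the Narasimhan--Seshadri theorem, and we correct a factor of $2$ in the degree formula.

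The tools are not new. The leading coefficient functional goes back to Euler \cite[III.6]{Se}, and Bhargava and Gross \cite{BG} use it to study self-adjoint operators. The closest precedent is the work of Hameister and Ng\^o \cite{HN}, who apply it, together with its parity under $x\mapsto -x$, to the spectral covers of the complex classical groups. Lifting a bilinear form to the algebra generated by an operator is a device found in Milnor \cite{Mil}, and familiar in the theory of quadratic forms as Scharlau's transfer. We treat Higgs bundles as modules as in \cite{BNR}, and compare stability through Euler characteristics as in \cite{Sim}. Our contribution is to show that these suffice for the whole theorem.

\section{Higgs bundles for real forms}\label{real}

We regard $\Sigma$ as an algebraic curve, of genus $g>0$ and with canonical bundle $K$. A subscript $b\in\Sigma$ denotes the fibre at $b$. A Higgs bundle is a vector bundle $V$ with a map $\Phi:V\to V\otimes K$. It is semi-stable if no nonzero $\Phi$-invariant subsheaf has slope $\mu=\deg/\rk$ greater than $\mu(V)$. As in \cite{HS}, this is also the meaning of semi-stability when $V$ has further structure.

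Call a skew form $\omega$ on $V$ {\it compatible} if $\omega(\Phi u,v)=\omega(u,\Phi v)$, or equivalently if $\omega(\Phi u,v)$ is skew in $u,v$. The Higgs bundles for our three groups are the following.

\begin{itemize}
\item For $SL(m,\HH)$: $V$ has rank $2m$ and a compatible symplectic form, and $\tr\Phi=0$.
\item For $SO(2m,\HH)$: $V=W\oplus W^*$ with $\rk W=2m$, and $\Phi$ is off-diagonal with skew components $\beta:W^*\to W\otimes K$ and $\gamma:W\to W^*\otimes K$.
\item For $Sp(m,m)$: $V=W_1\oplus W_2$ with $(W_i,\omega_i)$ symplectic of rank $2m$, and $\Phi$ is off-diagonal with components $\beta:W_2\to W_1\otimes K$ and $\gamma=-\beta^T$. The last condition means that $\omega_1(\beta w,v)=-\omega_2(w,\gamma v)$.
\end{itemize}

Suppose that $\det\Phi$ is not identically zero. Then a structure of the second or third kind is the same as an $SL(2m,\HH)$-Higgs bundle with an involution $\tau$ of $V$ such that
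\begin{equation}\label{tau}
\tau\Phi=-\Phi\tau,\qquad \omega(\tau u,\tau v)=-\varepsilon\,\omega(u,v),
\end{equation}
where $\varepsilon=1$ for $SO(2m,\HH)$ and $\varepsilon=-1$ for $Sp(m,m)$.

Indeed, the first equation says that $\Phi$ is off-diagonal with respect to the eigenbundles $V_\pm$ of $\tau$. These have equal rank because $\Phi$ is generically invertible. For $\varepsilon=1$ the second equation says that $V_\pm$ are isotropic, that is, $V_+=W$, $V_-=W^*$ and $\omega((w,\xi),(w',\xi'))=\xi'(w)-\xi(w')$. Compatibility then says that $\xi'(\beta\xi)-(\gamma w)(w')$ is skew, that is, that $\beta$ and $\gamma$ are skew. For $\varepsilon=-1$ the second equation says that $V_+=W_1$ and $V_-=W_2$ are orthogonal. Writing $\omega=\omega_1\oplus(-\omega_2)$, compatibility becomes $\gamma=-\beta^T$.

\section{Spectral data for $SL(m,\HH)$}\label{SL}

For a compatible symplectic form, $\omega((x-\Phi)u,v)$ is skew, so $\det(x-\Phi)$ is the square of a Pfaffian. We therefore fix a polynomial
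$$p=x^n+a_2x^{n-2}+\dots+a_n,\qquad a_i\in H^0(\Sigma,K^i),$$
where $x$ is the tautological section on the total space of $K$, and we assume that its divisor $\pi:S\to\Sigma$ is smooth. We shall take $n=m$ for $SL(m,\HH)$ and $n=2m$ for the other groups.

Put $A=\pi_*\cO_S=\cO\oplus K^{-1}\oplus\dots\oplus K^{1-n}$. Where $K$ is trivialized, $A=\cO[x]/(p)$, with basis $1,x,\dots,x^{n-1}$. Since $\pi$ is finite, $\pi_*$ is an equivalence from coherent sheaves on $S$ to coherent $A$-modules, and it preserves cohomology \cite[Ex.~II.5.17, III.4.1]{Ha}. An $A$-module structure on a vector bundle $V$ is just a Higgs field with $p(\Phi)=0$, where $x$ acts as $\Phi$. Such Higgs bundles thus correspond to torsion-free sheaves on the smooth curve $S$, that is, to vector bundles.

Let $E$ be a rank $2$ bundle on $S$ and $V=\pi_*E$. As $E$ is trivial near the finite set $\pi^{-1}(b)$, we have
$$V_b\cong A_b\oplus A_b,\qquad A_b=\C[x]/(p_b).$$
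Hence $\det(x-\Phi)=p^2$, and in particular $\tr\Phi=0$.

A section of $\pi^*K^{n-1}$ over $\pi^{-1}(U)$ can be written uniquely as $c_0x^{n-1}+c_1x^{n-2}+\dots+c_{n-1}$ with $c_i\in H^0(U,K^i)$. Taking the function $c_0$ defines a map
$$\lambda:\pi_*\pi^*K^{n-1}\to\cO .$$

\begin{prp}\label{forms}
The formula $\omega(u,v)=\lambda(\Omega(u,v))$ gives a bijection between homomorphisms $\Omega:\Lambda^2E\to\pi^*K^{n-1}$ and compatible skew forms $\omega$ on $V=\pi_*E$. The form $\omega$ is symplectic if and only if $\Omega$ is an isomorphism.
\end{prp}

\begin{prf}
The formula defines a map of sheaves on $\Sigma$, so we may work locally and trivialize $K$. Then $\Omega$ is a skew $A$-bilinear form $V\times V\to A$, and $\omega=\lambda\Omega$ is skew and compatible and satisfies
\begin{equation}\label{key}
\omega(u,fv)=\lambda(f\,\Omega(u,v))\qquad\hbox{for all } f\in A.
\end{equation}
The matrix $\lambda(x^{i+j})$, $0\le i,j<n$, has entries $1$ on the antidiagonal and $0$ above it, so it is invertible. Thus each $\cO$-linear map $A\to\cO$ is $f\mapsto\lambda(fh)$ for a unique $h\in A$, and the same holds in each fibre.

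Given any compatible skew form $\omega$, equation (\ref{key}) therefore has a unique solution $\Omega(u,v)$. Replacing $f$ by $fh$ shows that $\Omega(u,hv)=h\,\Omega(u,v)$, and the identity $\omega(v,fu)=-\omega(u,fv)$ shows that $\Omega$ is skew. Taking $f=1$ gives $\omega=\lambda\Omega$. This proves the bijection.

By (\ref{key}) again, $\omega$ and $\Omega$ have the same kernel in $V_b\cong A_b\oplus A_b$. There $\Omega(u,v)=\delta\,(u_1v_2-u_2v_1)$ for some $\delta\in A_b$, so the kernel is $\{u:\delta u=0\}$. It is zero exactly when $\delta$ is coprime to $p_b$, that is, when $\Omega$ vanishes at no point of $\pi^{-1}(b)$.
\end{prf}

If $g>1$ then $H^0(S,\cO_S)=H^0(\Sigma,A)=\C$, so $S$ is connected. If $g=1$ the $a_i$ are constants and $S$ consists of $n$ copies of $\Sigma$. In that case semi-stability on $S$ is understood on each component.

\begin{prp}\label{sl}
Let $n=m$. Every $SL(m,\HH)$-Higgs bundle with characteristic polynomial $p^2$ is the direct image of a rank $2$ bundle on $S$. The direct image of a rank $2$ bundle $E$ admits the structure of a semi-stable $SL(m,\HH)$-Higgs bundle if and only if
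\begin{itemize}
\item $\Lambda^2E\cong\pi^*K^{m-1}$,
\item $E$ is semi-stable.
\end{itemize}
\end{prp}

\begin{prf}
Take such a Higgs bundle, and a point $b$ where $p_b$ has $m$ distinct roots. For each root $c$, the skew form $\omega((c-\Phi)u,v)$ on the even-dimensional space $V_b$ is degenerate, so $\dim\ker(c-\Phi_b)\ge2$. These $m$ eigenspaces must then be two-dimensional and span $V_b$. Hence $p(\Phi)$ vanishes generically, and so everywhere, and $V=\pi_*E$ with $E$ of rank $2$.

By Proposition \ref{forms}, a compatible symplectic form on $\pi_*E$ exists if and only if $\Lambda^2E\cong\pi^*K^{m-1}$. Assume that this holds. The $\Phi$-invariant subsheaves of $\pi_*E$ are its $A$-submodules, namely the sheaves $\pi_*E'$ for $E'\subset E$. If $g>1$, Riemann--Roch on the two curves gives
$$\mu(\pi_*E')+1-g=\frac{\chi(E')}{m\rk E'}=\frac{\mu(E')+1-g_S}{m},$$
where $g_S$ is the genus of $S$. So $\mu(\pi_*E')\le\mu(\pi_*E)$ if and only if $\mu(E')\le\mu(E)$. If $g=1$, then $E$ has degree $0$ on every component and $\pi_*E'$ is the direct sum of the restrictions of $E'$ to the components, so again the two semi-stability conditions agree.
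\end{prf}

\begin{rmks}

\noindent 1. The same comparison of slopes matches stable objects on a connected $S$, and $\pi_*$ respects direct sums, so polystable objects correspond. The isomorphism $\Omega$ is unique up to a locally constant factor, which can be absorbed by rescaling $E$. The fibre of the Hitchin map over $p$ is therefore identified with the moduli space of semi-stable rank $2$ bundles on $S$ with determinant $\pi^*K^{m-1}$.

\noindent 2. The solution of (\ref{key}) has the closed form $\Omega(u,v)=p(x)\,\omega(u,(x-\Phi)^{-1}v)$. Since $p(\Phi)=0$ this is a polynomial with leading coefficient $\omega(u,v)$, and modulo $p$ it is $A$-linear in $v$.
\end{rmks}

\section{Spectral data for $SO(2m,\HH)$}\label{SO}

From now on $n=2m$. By (\ref{tau}), $\Phi$ is conjugate to $-\Phi$, so we take $p$ to be even:
$$p=x^{2m}+a_2x^{2m-2}+a_4x^{2m-4}+\dots+a_{2m}.$$
Then $S$ has the involution $\sigma(x)=-x$. Along $x=0$ we have $\partial p/\partial x=0$, so smoothness of $S$ forces $a_{2m}$ to have only simple zeros. In particular $\det\Phi=a_{2m}^2$ is not identically zero, as required in Section \ref{real}. The fixed set $R$ of $\sigma$ consists of $4m(g-1)$ points, and $x$ is a local coordinate at each of them.

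A {\it lift} of $\sigma$ to $E$ is an involution of $E$ which covers $\sigma$ and is linear on the fibres. In terms of modules it is an involution $\tau$ of $V=\pi_*E$ with $\tau(f(x)u)=f(-x)\tau u$, which is to say $\tau\Phi=-\Phi\tau$. On sections of $\pi^*K^{2m-1}$ there is the natural action $(\sigma^*h)(x)=h(-x)$. Given an isomorphism $\Omega:\Lambda^2E\to\pi^*K^{2m-1}$, we say that the lift {\it acts on $\Lambda^2E$ as $\varepsilon=\pm1$} if
$$\sigma^*(\Omega(\tau u,\tau v))=\varepsilon\,\Omega(u,v).$$

\begin{prp}\label{so}
Every $SO(2m,\HH)$-Higgs bundle with characteristic polynomial $p^2$ is the direct image of a rank $2$ bundle on $S$. The direct image of a rank $2$ bundle $E$ admits the structure of a semi-stable $SO(2m,\HH)$-Higgs bundle if and only if
\begin{itemize}
\item $\Lambda^2E\cong\pi^*K^{2m-1}$,
\item $E$ is semi-stable,
\item $\sigma$ has a lift to $E$ which acts on $\Lambda^2E$ as $+1$.
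\end{itemize}
\end{prp}

\begin{prf}
By Section \ref{real} and Proposition \ref{sl}, it only remains to translate the second equation of (\ref{tau}). Write $\omega=\lambda\Omega$. For any lift $\tau$, the form $\Omega'(u,v)=\sigma^*(\Omega(\tau u,\tau v))$ is skew and $A$-bilinear. Since $x^{2m-1}$ is odd, its leading coefficient is $-\omega(\tau u,\tau v)$. By Proposition \ref{forms} such a form is determined by its leading coefficient, so
\begin{equation}\label{sign}
\Omega'=\varepsilon\,\Omega\quad\Longleftrightarrow\quad\omega(\tau u,\tau v)=-\varepsilon\,\omega(u,v)\ \hbox{ for all }u,v.
\end{equation}
Now take $\varepsilon=1$.
\end{prf}

\begin{rmks}

\noindent 1. If $g>1$ then $\Omega'$ is a constant multiple of $\Omega$, and evaluation at any $a\in R$ shows that the constant is the determinant of the involution $\tau_a$ of $E_a$. So every lift has a sign $\varepsilon$, which is independent of $\Omega$ and can be read off at a single fixed point.

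\noindent 2. The third condition is written in \cite{HS} as an isomorphism $\sigma^*E\cong E$. This must be understood as a lift of order two, since multiplying it by $i$ would reverse the sign. The exponent $m-1$ in the first condition of Propositions 2 and 4 there is a misprint for $2m-1$.
\end{rmks}

When $\varepsilon=1$ each $\tau_a$ is a scalar $\pm1$, and these signs determine the degree of $W=V_+$.

\begin{prp}\label{degree}
If $\tau_a=1$ at exactly $M$ points of $R$, then $\deg W=M-2m(g-1)$.
\end{prp}

\begin{prf}
The map $x:E\otimes\pi^*K^{-1}\to E$ is injective with cokernel $\bigoplus_{a\in R}E_a$. Taking the direct image and then the $\tau$-invariant part of the target, we see that $\beta:W^*\otimes K^{-1}\to W$ is injective with cokernel of length $2M$. Hence $2M=2\deg W+4m(g-1)$.
\end{prf}

\begin{rmk}
Proposition 3 of \cite{HS} gives twice this value, because the denominator $1-d\sigma=2$ is missing from the Lefschetz formula used there. As a check, $\beta$ and $\gamma$ are generically invertible, which forces $|\deg W|\le 2m(g-1)$. This is exactly the range given by $0\le M\le 4m(g-1)$.
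\end{rmk}

\section{Spectral data for $Sp(m,m)$}

We keep the curve $S$ of the previous section.

\begin{prp}\label{sp}
Every $Sp(m,m)$-Higgs bundle with characteristic polynomial $p^2$ is the direct image of a rank $2$ bundle on $S$. The direct image of a rank $2$ bundle $E$ admits the structure of a semi-stable $Sp(m,m)$-Higgs bundle if and only if
\begin{itemize}
\item $\Lambda^2E\cong\pi^*K^{2m-1}$,
\item $E$ is semi-stable,
\item $\sigma$ has a lift to $E$ which acts on $\Lambda^2E$ as $-1$.
\end{itemize}
\end{prp}

\begin{prf}
Apply Proposition \ref{sl}, and take $\varepsilon=-1$ in (\ref{tau}) and (\ref{sign}).
\end{prf}

\section{The quotient curve}

The theorem is now proved for all three groups. In \cite{HS} the last two fibres are also described on the quotient $\rho:S\to\bar S=S/\sigma$. We recover this description from the standard correspondence between equivariant and parabolic bundles \cite{Bo},\cite{AG}, whose proof in our case is short enough to include. Let $g>1$, write $\bar\pi:\bar S\to\Sigma$ for the projection, and identify $R$ with its image in $\bar S$.

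A parabolic bundle will be a bundle $F$ on $\bar S$ with a subspace $\ell_a\subset F_a$, of weight $1/2$, for each $a\in R$. Its semi-stability is defined by giving a subbundle $N$ the degree $\pdeg N=\deg N+\frac12\sum_a\dim(N_a\cap\ell_a)$.

\begin{prp}\label{quot}
Isomorphism classes of semi-stable Higgs bundles with characteristic polynomial $p^2$ correspond bijectively to those of the following data on $\bar S$:
\begin{itemize}
\item for $SO(2m,\HH)$, a subset $D\subset R$ and a semi-stable rank $2$ bundle $F$ with $\Lambda^2F\cong\bar\pi^*K^{2m-1}(-D)$;
\item for $Sp(m,m)$, a semi-stable rank $2$ parabolic bundle $F$ with $\Lambda^2F\cong\bar\pi^*K^{2m-2}$ in which each $\ell_a$ is a line.
\end{itemize}
Polystable objects correspond to polystable objects.
\end{prp}

\begin{prf}
As $\Omega$ is unique up to rescaling $E$, we have to classify the pairs $(E,\tau)$ of Propositions \ref{so} and \ref{sp}. Let $F$ be the sheaf of invariant sections of $E$, and $\ell_a$ the kernel of $F_a\to E_a$. Near $a\in R$, averaging gives a frame of $E$ with $\tau e_i=(-1)^{k_i}e_i$, $k_i\in\{0,1\}$. The sections $x^{k_i}e_i$ are a frame of $F$, and those with $k_i=1$ span $\ell_a$. So $E$ is the sheaf of sections of $\rho^*F$ with at most simple poles on $R$ and residues in the $\ell_a$. This recipe applies to any parabolic bundle and inverts the construction.

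If $\varepsilon=1$, then $\ell_a=F_a$ on the set $D$ where $\tau_a=-1$, and $\ell_a=0$ elsewhere. The frames show that $\Omega$ descends to an isomorphism $\Lambda^2F\cong\bar\pi^*K^{2m-1}(-D)$. If $\varepsilon=-1$, each $\ell_a$ is a line, and $\Omega/x$ descends to an isomorphism $\Lambda^2F\cong\bar\pi^*K^{2m-2}$. Conversely, pulling back either isomorphism recovers an $\Omega$ with the required sign.

Subbundles $N\subset F$ correspond to invariant subbundles $L\subset E$, where $L$ is obtained from $\rho^*N$ by allowing residues in $N_a\cap\ell_a$. Hence $\deg L=2\pdeg N$. A line subbundle of slope greater than $\mu(E)$ is unique if it exists, and is therefore invariant. So $E$ is semi-stable if and only if $F$ is semi-stable as a parabolic bundle. For $\varepsilon=1$ the weights add $|D|/2$ to every slope, and this is ordinary semi-stability.

Finally, a semi-stable $F$ is polystable exactly when each invariant line subbundle of $E$ of slope $\mu(E)$ has an invariant complement. If $E$ is polystable, averaging a projection provides one. If it is not, then $E$ has exactly one line subbundle of that slope, which is invariant and has no complement.
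\end{prf}

\begin{rmk}
The underlying Higgs bundle $(V,\Phi)$ remembers $E$ but not $\tau$. On a polystable $E$, a lift with given $\varepsilon$ is unique up to conjugacy and $\tau\mapsto-\tau$. For stable $E$ this holds because automorphisms are scalars. For $E=L\oplus L'$ with $L\not\cong L'$, either all lifts exchange the summands, and are then conjugate, or all preserve them, and then differ by a sign on each. For $E=L\otimes\C^2$ a lift is a fixed lift on $L$ tensored with an involution of $\C^2$, whose determinant is prescribed by $\varepsilon$.

In the moduli space of Higgs bundles $(V,\Phi)$, each fibre is thus the quotient of the moduli space given by Proposition \ref{quot} by $\tau\mapsto-\tau$. For $Sp(m,m)$ this is the $\Z_2$-quotient of \cite{HS}. For $SO(2m,\HH)$ the involution replaces $D$ by $R\setminus D$, leaving $2^{4m(g-1)-1}$ moduli spaces of rank $2$ bundles with fixed determinant on $\bar S$.
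\end{rmk}

\section{Comments}

\noindent 1. Our symplectic form is the one constructed in \cite{HS}. Where $p_b$ has distinct roots, Lagrange interpolation gives Euler's formula $\lambda(h)=\sum_{p_b(c)=0}h(c)/p_b'(c)$, and $\partial p/\partial x$ represents $d\pi$ up to a constant. The right hand side is their sum over sheets. The simplification comes from working with the left hand side, which has no denominators and whose nondegeneracy and parity can be seen directly.

\medskip
\noindent 2. The proofs of Proposition \ref{forms} and of (\ref{sign}) use neither the smoothness of $S$ nor any special property of $K$. They remain valid for Higgs fields twisted by any line bundle, and for a locally free $E$ of rank $2$ on a singular or non-reduced spectral curve.

\end{document}
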